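# No finite list of invariants captures polyconvexity: an impossibility theorem and the optimal approximation rate in three-dimensional hyperelasticity

Claude

*Autonomous unpublished manuscript*

## Abstract

Polyconvex strain-energy functions are commonly built by inserting finitely many polyconvex invariants into a convex, non-decreasing function. In planar isotropic elasticity this loses nothing if the invariants are chosen well. In three dimensions many particular lists are known to be insufficient, but it has remained open whether some other list suffices. We prove that none does, for any material symmetry. For every list of $m$ objective invariants, some isotropic polyconvex energy has distance at least of order $1/m$ from all models based on that list. This holds for compressible and incompressible materials, on arbitrarily small strain ranges, and even if the models only guarantee rank-one convexity. For compressible isotropic materials, we show that the best worst-case error attainable with $m$ invariants has the exact order $m^{-1/3}$, which is achieved by polynomials. The obstruction is not algebraic, since every symmetry group possesses a polyconvex integrity basis.

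## 1. Introduction

A hyperelastic strain-energy function $W$ is expected to be objective, to respect the symmetry of the material, and to satisfy some stability condition. The usual choice for the latter is polyconvexity,

$$W(\mathbf F)=P(\mathbf F,\operatorname{Cof}\mathbf F,\det\mathbf F)\qquad\text{with } P \text{ convex}, \tag{1.1}$$

which implies rank-one convexity and, together with coercivity, the existence of minimizers, cf. (Ball, 1976). The standard way to meet all three requirements is to fix objective, material-symmetric, polyconvex invariants $I_1,\dots,I_m$ and to set

$$W(\mathbf F)=\Psi\big(I_1(\mathbf F),\dots,I_m(\mathbf F),\det\mathbf F\big), \tag{1.2}$$

where $\Psi$ is convex and non-decreasing in its first $m$ arguments. This pattern underlies the isotropic criteria of (Ball, 1976, Theo. 5.2) and (Steigmann, 2003), the anisotropic models of (Schröder and Neff, 2003), and the invariant-based neural networks of (Klein et al., 2022).

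In the plane, the pattern is exhaustive. An isotropic energy with principal stretches $\lambda_1\ge\lambda_2$ is polyconvex if and only if it has the form (1.2) with $I_1=\lambda_1+\lambda_2$ and $I_2=\lambda_1-\lambda_2$, cf. (Rosakis, 1997) and (Šilhavý, 1999). In three dimensions, the known necessary and sufficient conditions are of another kind, cf. (Mielke, 2005) and (Wiedemann and Peter, 2026). They require a convex function of the signed singular values and their products to be invariant under a group of 24 elements. This leads to a universal approximation theorem, cf. (Geuken et al., 2025), but not to a criterion of the form (1.2).

The restrictions of (1.2) have recently received much attention, cf. (Klein et al., 2026b). Following (Schneider, 2026), we call a list of invariants *expressive* if the models (1.2) approximate every polyconvex energy of the given symmetry, uniformly on compact sets. Schneider disproves expressivity for the classical lists and for several network architectures, each by its own finite certificate. He points out that his results do not decide the matter for finite lists in general. On the positive side, the so-called Procrustes invariants give universal approximation if they are selected after the target energy is known, cf. (Procrustes atoms, 2026). Finally, (Klein et al., 2026a, Sect. 2.4) note that polyconvex integrity bases are missing for most anisotropies and might not always exist. This leaves four questions:

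(i) **Existence of an expressive list:** Is there a symmetry group for which some finite list is expressive?

(ii) **Weaker requirements:** Does it help to assume incompressibility, to restrict the strain range, or to ask the models for rank-one convexity only?

(iii) **Optimal error:** How small can the worst-case error be made with $m$ invariants?

(iv) **Integrity bases:** Does every symmetry group have a polyconvex integrity basis?

We answer (i) and (ii) in the negative in Theorem 5.1. Question (iii) is settled for compressible isotropic materials in Theorem 5.4, where the order is $m^{-1/3}$. For the other classes we obtain algebraic lower and upper bounds that do not match. The answer to (iv) is affirmative and elementary, cf. Proposition 5.5.

The mechanism is as follows. A rank-one convex function that touches an energy from below must follow it along every rank-one segment through the contact point on which the energy is affine. Objectivity then forces a kink where these segments end. We exhibit energies whose kink can be moved freely, and a finite-dimensional space cannot supply all of these kinks.

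The model classes are defined in Sect. 2. We study rank-one convex and polyconvex minorants in Sects. 3 and 4, respectively, and apply the results to the four questions in Sect. 5. A summary follows in Sect. 6.

## 2. Invariant-based hyperelasticity

Let $\lambda_1\ge\lambda_2\ge\lambda_3>0$ denote the singular values of $\mathbf F\in\mathrm{GL}^+(3)$ and let $J=\det\mathbf F$. A function is *objective* if $W(\mathbf R\mathbf F)=W(\mathbf F)$ for all $\mathbf R\in\mathrm{SO}(3)$. Given a closed subgroup $\mathcal G\subseteq\mathrm{SO}(3)$, it is *$\mathcal G$-symmetric* if $W(\mathbf F\mathbf Q)=W(\mathbf F)$ for all $\mathbf Q\in\mathcal G$. It is *isotropic* if it is objective and $\mathrm{SO}(3)$-symmetric.

A *deformation range* is a non-empty bounded set $\mathcal D$, invariant under rotations from the left and right, that is open either in $\mathrm{GL}^+(3)$ or in $\mathrm{SL}(3)$. We call it compressible or incompressible, respectively. An example in either group is the set defined by $\max_i|\lambda_i-1|<\delta$, however small $\delta$ may be.

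A function is *polyaffine* if it is affine in $(\mathbf F,\operatorname{Cof}\mathbf F,J)$. We call $v$ *polyconvex on $\mathcal D$* if at each point of $\mathcal D$ it is touched by a polyaffine function that lies below $v$ on $\mathcal D$. We call $v$ *rank-one convex on $\mathcal D$* if it is convex along all rank-one segments in $\mathcal D$. The first property follows from (1.1) and implies the second.

**Definition 2.1.** *A list is a tuple $\mathcal I=(I_1,\dots,I_m)$, $m\ge1$, of continuous objective functions on $\mathcal D$. Let*

$$V(\mathcal I)=\operatorname{span}\{1,J,I_1,\dots,I_m\}.$$

*The classes $\mathcal P(\mathcal I)\subseteq\mathcal R(\mathcal I)$ consist of the pointwise suprema of families of polyconvex and of rank-one convex members of $V(\mathcal I)$, respectively. For such a class $\mathcal C$ and $\mathcal K\subseteq\mathcal D$, we write*

$$\operatorname{dist}_{\mathcal K}(W,\mathcal C)=\inf_{W'\in\mathcal C}\ \sup_{\mathcal K}|W-W'|.$$

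**Remark 2.2.** *Every model (1.2) belongs to $\mathcal P(\mathcal I)$. Indeed, $\Psi$ is the supremum of its supporting affine functions, whose coefficients of $I_1,\dots,I_m$ are non-negative. This covers convex monotone networks of any size. It also covers their averages over finite groups, cf. (Klein et al., 2026a), by listing all transformed invariants. Definition 2.1 is more general than (1.2), since the $I_j$ need not be polyconvex individually. For instance, it admits convex functions of $\mathbf C=\mathbf F^{\mathrm T}\mathbf F$ and $\operatorname{Cof}\mathbf C$ that are non-decreasing in the Loewner order.*

**Lemma 2.3.** *Let $\operatorname{dist}_{\mathcal K}(W,\mathcal R(\mathcal I))<\varepsilon$ and $\mathbf F_*\in\mathcal K$. Then there is a rank-one convex $v\in V(\mathcal I)$ with*

$$v\le W\ \text{ on }\mathcal K\qquad\text{and}\qquad v(\mathbf F_*)\ge W(\mathbf F_*)-3\varepsilon. \tag{2.1}$$

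*If $\mathcal R$ is replaced by $\mathcal P$, then $v$ can be chosen polyconvex.*

**Proof.** Take $W'$ in the class with $|W-W'|\le\varepsilon$ on $\mathcal K$. Its defining family contains some $v'\le W'$ with $v'(\mathbf F_*)\ge W'(\mathbf F_*)-\varepsilon$. Set $v=v'-\varepsilon$. □

## 3. Rank-one convex minorants

In this section, we study the minorants of the energies

$$W_c(\mathbf F)=\max_{\mathbf R\in\mathrm{SO}(3)}\langle-\mathbf R,\ c\,\mathbf F+\operatorname{Cof}\mathbf F\rangle,\qquad c>0. \tag{3.1}$$

They are polyconvex as maxima of polyaffine functions, and isotropic because $\operatorname{Cof}(\mathbf R\mathbf F\mathbf Q)=\mathbf R(\operatorname{Cof}\mathbf F)\mathbf Q$. We first show that $W_c$ is affine along two families of simple shears. We then propagate contact along these shears, a device familiar from the study of extremal rank-one convex functions, cf. (Guerra, 2019). The outcome is the forced kink in Lemma 3.4.

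**Lemma 3.1.** *For $c\ge\lambda_3$, we have $W_c=p_c+2(\lambda_2-\lambda_3)(c-\lambda_1)^+$, where*

$$p_c=(c-\lambda_3)(\lambda_1-\lambda_2)+c\lambda_3+\frac J{\lambda_3}=(\lambda_1-c)(\lambda_2-\lambda_3)+c\lambda_1+\frac J{\lambda_1}. \tag{3.2}$$

**Proof.** By isotropy, let $\mathbf F=\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)$. Then $c\mathbf F+\operatorname{Cof}\mathbf F$ is diagonal with positive entries $d_i=c\lambda_i+J/\lambda_i$. The diagonals of rotation matrices fill the tetrahedron spanned by the four diagonal rotations, cf. (Horn, 1954). Hence $W_c=d_1+d_2+d_3-2\min_i d_i$. Moreover,

$$d_1-d_2=(c-\lambda_3)(\lambda_1-\lambda_2)\ge0\qquad\text{and}\qquad d_3-d_2=(\lambda_1-c)(\lambda_2-\lambda_3).$$

The claim follows with $p_c=d_1-d_2+d_3$. □

Fix a deformation range $\mathcal D$. It contains a matrix with distinct singular values, whose determinant we call $J_0$. Put

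$$\boldsymbol\Lambda(t,r)=\operatorname{diag}\Big(t,\frac{J_0}{tr},r\Big),\qquad \gamma(t,r)=t-\frac{J_0}{tr},\qquad \eta(t,r)=\frac{J_0}{tr}-r.$$

We choose a rectangle $\mathcal B=[t_-,t_+]\times[r_-,r_+]$ on which $\boldsymbol\Lambda\in\mathcal D$, $\gamma>0$, and $\eta>0$. In particular, $r_+<t_-$. Note that $\partial_t\gamma>0$ and $\partial_r\eta<-1$. We further fix

$$t_-<t_0<t_1<t_*<t_+,\qquad r_-<r_*<r_+,\qquad \boldsymbol\Lambda_*=\boldsymbol\Lambda(t_*,r_*),$$

and define the compact set $\mathcal K=\mathrm{SO}(3)\,\boldsymbol\Lambda(\mathcal B)\,\mathrm{SO}(3)\subseteq\mathcal D$. From now on, $c\in[t_0,t_1]$. All constants in this section depend on these choices only.

The singular values of the planar simple shear

$$\mathbf S_s(\gamma)=\begin{bmatrix}s&\gamma\\0&s\end{bmatrix}$$

have product $s^2$ and difference $|\gamma|$. Hence the horizontal and vertical segments of $\mathcal B$ are traced, up to rotations, by the isochoric rank-one segments

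$$\gamma\mapsto\mathbf S_{\sqrt{J_0/r}}(\pm\gamma)\oplus r\qquad\text{and}\qquad \eta\mapsto t\oplus\mathbf S_{\sqrt{J_0/t}}(\pm\eta), \tag{3.3}$$

respectively. By (3.2), $p_c$ is affine along both families. By Lemma 3.1, $W_c=p_c$ wherever $t\ge c$.

**Lemma 3.2.** *Let $v$ be objective and rank-one convex on $\mathcal D$, and let $D=W_c-v\ge0$ on $\mathcal K$. Then*

$$D(\boldsymbol\Lambda_*\mathbf Q)\le C\,D(\boldsymbol\Lambda_*)\qquad\forall\,\mathbf Q\in\mathrm{SO}(3).$$

**Proof.** Let $s=\sqrt{J_0/r_*}$ and $\gamma_*=\gamma(t_*,r_*)$. Write $\boldsymbol\Lambda_\gamma=\boldsymbol\Lambda(t,r_*)$ if $\gamma=\gamma(t,r_*)$, and let $\mathbf Q_i(\alpha)$ be the rotation through $\alpha$ about $\boldsymbol e_i$.

For $\gamma>0$, the major eigenvector of $\mathbf S_s(\pm\gamma)^{\mathrm T}\mathbf S_s(\pm\gamma)$ forms the angle $\pm\vartheta(\gamma)$ with $\boldsymbol e_1$, where $\cot2\vartheta=-\gamma/(2s)$ and $\vartheta\in(\pi/4,\pi/2)$. Thus $\vartheta$ is continuous and strictly increasing. By objectivity,

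$$D\big((\mathbf S_s(\pm\gamma)\oplus r_*)\mathbf Q\big)=D\big(\boldsymbol\Lambda_\gamma\,\mathbf Q_3(\mp\vartheta(\gamma))\,\mathbf Q\big). \tag{3.4}$$

Choose $\rho>0$ such that $|\gamma-\gamma_*|\le2\rho$ implies $t\in[t_1,t_+]$. On this interval, (3.4) is non-negative and concave in $\gamma$. Any two of its values on $|\gamma-\gamma_*|\le\rho$ therefore differ by a factor of at most three.

We now pass from $\gamma_*$ to $\gamma$ with the upper sign and return with the lower sign. Since $\mathbf Q$ is arbitrary, this gives

$$D\big(\boldsymbol\Lambda_*\mathbf Q_3(2\alpha)\mathbf Q\big)\le3D\big(\boldsymbol\Lambda_\gamma\mathbf Q_3(\alpha)\mathbf Q\big)\le9D(\boldsymbol\Lambda_*\mathbf Q),\qquad\alpha=\vartheta(\gamma_*)-\vartheta(\gamma).$$

Here $\alpha$ ranges over a fixed neighborhood of zero. The second family in (3.3) gives the same inequality for small rotations about $\boldsymbol e_1$. By means of Euler angles, every rotation is a product of a bounded number of such small rotations. Iteration completes the proof. □

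**Lemma 3.3.** *Let $w$ be isotropic and rank-one convex on $\mathcal D$, and write $w(t,r)=w(\boldsymbol\Lambda(t,r))$. Then $w$ is convex in $\gamma$ on horizontal segments of $\mathcal B$, convex in $\eta$ on vertical segments, and satisfies*

$$w(t,r_-)\ge w(t,r_+). \tag{3.5}$$

**Proof.** The convexity follows from (3.3). For the Baker-Ericksen-type inequality (3.5), consider the rank-one line

$$\tau\mapsto t\oplus\begin{bmatrix}J_0/(tr_+)&\tau\\0&r_+\end{bmatrix}.$$

The singular values of the lower block have product $J_0/t$ and difference $\sqrt{\eta(t,r_+)^2+\tau^2}$. Choose $\tau_0>0$ such that this difference equals $\eta(t,r_-)$. The segment $|\tau|\le\tau_0$ lies in $\mathcal K$, and $w$ equals $w(t,r_-)$ at both ends and $w(t,r_+)$ at the midpoint. □

For a continuous objective function $v$, we define

$$\bar v(\mathbf F)=\int_{\mathrm{SO}(3)}v(\mathbf F\mathbf Q)\,\mathrm d\mathbf Q\qquad\text{and}\qquad f_v\big(\gamma(t,r_-)\big)=\bar v(t,r_-), \tag{3.6}$$

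where $\mathrm d\mathbf Q$ is the Haar probability measure. The map $v\mapsto f_v$ is linear and does not depend on $c$. We abbreviate $\Gamma=[\gamma(t_0,r_-),\gamma(t_1,r_-)]$.

**Lemma 3.4.** *There are constants $L,\kappa_1,C_1>0$ with the following property. Let $0<\varepsilon\le1$, and let $v$ be continuous, objective, and rank-one convex on $\mathcal D$ with*

$$v\le W_c\ \text{ on }\mathcal K\qquad\text{and}\qquad v(\boldsymbol\Lambda_*)\ge W_c(\boldsymbol\Lambda_*)-3\varepsilon.$$

*Then $f_v$ is convex and $L$-Lipschitz on $\Gamma$. If $g=\gamma(c,r_-)$, $h>0$, and $g\pm h\in\Gamma$, then*

$$f_v(g-h)-2f_v(g)+f_v(g+h)\ge\kappa_1h-C_1\varepsilon. \tag{3.7}$$

**Proof.** The average $\bar v$ is isotropic and rank-one convex, and $\bar v\le W_c$ on $\mathcal K$. Put $E=p_c-\bar v$ on $\mathcal B$. By Lemma 3.3, $E$ is concave along horizontal and vertical segments in the variables $\gamma$ and $\eta$, respectively. It is non-negative for $t\ge c$, and Lemma 3.2 gives $E(t_*,r_*)\le C\varepsilon$.

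A non-negative concave function on an interval is bounded by its value at an interior point, multiplied by the length of the interval and divided by the distance of that point from the ends. We apply this on the vertical segment $t=t_*$, and then on the horizontal segments $[c,t_+]\times\{r_\pm\}$. Since $c\le t_1<t_*$, we obtain

$$0\le E(t,r_\pm)\le C\varepsilon\qquad\forall\,t\in[c,t_+]. \tag{3.8}$$

In particular, the convex function $f_v$ is bounded above by $C$ on the whole side $r=r_-$ and bounded below by $-C$ at the interior point $t=t_*$. It is therefore uniformly Lipschitz on $\Gamma$.

Let $c'<c<c''$ be the values of $t$ that correspond to $g-h$, $g$, and $g+h$. The differences $c-c'$ and $c''-c$ are comparable to $h$, and so are the corresponding increments of $\gamma(\cdot,r_+)$. Extrapolating (3.8) by concavity along $r=r_+$ yields $E(c',r_+)\le C\varepsilon$. With (3.5) and the second expression in (3.2),

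$$\begin{aligned}E(c',r_-)&\le E(c',r_+)+p_c(c',r_-)-p_c(c',r_+)\\&=E(c',r_+)-(c-c')\big(\eta(c',r_-)-\eta(c',r_+)\big)\le C\varepsilon-\kappa_1h.\end{aligned} \tag{3.9}$$

Since $p_c$ is affine in $\gamma$, the left-hand side of (3.7) equals $-E(c',r_-)+2E(c,r_-)-E(c'',r_-)$. The claim follows from (3.8) and (3.9). □

## 4. Polyconvex minorants

The kinks of Sect. 3 depend on a single parameter. For the sharp rate we need three, and we find them among the isotropic Procrustes invariants

$$\ell_{\boldsymbol a,\boldsymbol b}(\mathbf F)=\max_{\mathbf R,\mathbf Q\in\mathrm{SO}(3)}\Big(\langle\operatorname{diag}\boldsymbol a,\mathbf R\mathbf F\mathbf Q\rangle+\langle\operatorname{diag}\boldsymbol b,\mathbf R(\operatorname{Cof}\mathbf F)\mathbf Q\rangle\Big),\qquad\boldsymbol a,\boldsymbol b\in\mathbb R^3. \tag{4.1}$$

We show that their kinks form an open set of planes in suitable coordinates. This reduces the approximation problem to one for indicator functions of half-spaces. Throughout this section, $\mathcal D$ is compressible.

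We identify $\boldsymbol\nu\in\mathbb R^3$ with $\operatorname{diag}\boldsymbol\nu$ and write

$$\boldsymbol\nu^*=(\nu_2\nu_3,\nu_3\nu_1,\nu_1\nu_2),\qquad p(\boldsymbol\nu)=\langle\boldsymbol a,\boldsymbol\nu\rangle+\langle\boldsymbol b,\boldsymbol\nu^*\rangle.$$

Let $\Pi$ be the group of the 24 signed permutation matrices with an even number of minus signs. The cyclic shift $\sigma\in\Pi$, given by $(\sigma\boldsymbol\nu)_i=\nu_{i+1}$ with indices modulo three, is a rotation of order three. The first lemma is known, cf. (Mielke, 2005) and (Wiedemann and Peter, 2026); we include a short proof.

**Lemma 4.1.** *We have $\ell_{\boldsymbol a,\boldsymbol b}(\boldsymbol\nu)=\max_{\pi\in\Pi}p(\pi\boldsymbol\nu)$.*

**Proof.** Parametrize rotations by unit quaternions $q$ and define the symmetric $4\times4$ matrix $\mathbf K(\mathbf F)$ by $\langle q,\mathbf K(\mathbf F)q\rangle=\langle\mathbf R(q),\mathbf F\rangle$. If $\mathbf F$ has the diagonal $\boldsymbol\nu$, then $\mathbf K(\mathbf F)$ has the diagonal

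$$x(\boldsymbol\nu)=(\nu_1+\nu_2+\nu_3,\ \nu_1-\nu_2-\nu_3,\ -\nu_1+\nu_2-\nu_3,\ -\nu_1-\nu_2+\nu_3),$$

and $\mathbf K(\mathbf F)$ is diagonal if $\mathbf F$ is. The map $x$ is injective, and the permutations of its four entries correspond to $\Pi$.

Multiplication by unit quaternions is orthogonal. Hence $\mathbf K(\mathbf R\mathbf F\mathbf Q)=\mathbf O^{\mathrm T}\mathbf K(\mathbf F)\mathbf O$ for an orthogonal matrix $\mathbf O$ that is independent of $\mathbf F$. The matrix $(O_{ij}^2)$ is doubly stochastic. By Birkhoff's theorem, the diagonal of $\mathbf R(\operatorname{diag}\boldsymbol\nu)\mathbf Q$ is therefore a convex combination of the vectors $\pi\boldsymbol\nu$, with weights independent of $\boldsymbol\nu$. Applying this to $\boldsymbol\nu$ and $\boldsymbol\nu^*$, and using $(\pi\boldsymbol\nu)^*=\pi\boldsymbol\nu^*$, gives the upper bound. Each $\pi$ is realized by signed permutation matrices $\mathbf R,\mathbf Q\in\mathrm{SO}(3)$. □

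**Lemma 4.2.** *There are closed cubes $\Omega_1\subset\Omega$ with $\operatorname{diag}\Omega\subset\mathcal D$ and $\nu_1>\nu_2$ on $\Omega$, smooth coordinates $\boldsymbol\xi$ on $\Omega$ that vanish at its center, and an open set $\mathcal N$ of parameters with $\|\boldsymbol a\|^2+\|\boldsymbol b\|^2<1$, such that for $(\boldsymbol a,\boldsymbol b)\in\mathcal N$*

$$\ell_{\boldsymbol a,\boldsymbol b}(\boldsymbol\nu)=\max\{p(\boldsymbol\nu),p(\sigma\boldsymbol\nu)\}=p(\boldsymbol\nu)+(\nu_1-\nu_2)\big(\langle\boldsymbol\theta,\boldsymbol\xi\rangle-\zeta\big)^+\quad\text{on }\Omega, \tag{4.2}$$

*and $\ell_{\boldsymbol a,\boldsymbol b}=p$ on $\Omega_1$. The coefficients $(\boldsymbol\theta,\zeta)$ fill a neighborhood of a point $(\boldsymbol\theta^0,0)$, and $|\theta_k|\ge\kappa$ on $\mathcal N$ for one fixed index $k$.*

**Proof.** Take $\boldsymbol\nu^0\in\mathcal D$ with $\nu_1^0>\nu_2^0>\nu_3^0>0$. The vectors $(1,1,1)$, $\boldsymbol\nu^0$, and $\boldsymbol\nu^{0*}$ are linearly independent by Vandermonde's determinant. We can thus find $a_i,b_i,e_i$ with

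$$a_i\nu_j^0+b_i\nu_j^{0*}+e_i=\begin{cases}0,&j=i,\ i+1,\\-1,&j=i+2.\end{cases}$$

Among the six unsigned permutations, exactly the identity and $\sigma$ then maximize $p(\pi\boldsymbol\nu^0)$. Adding a large multiple of $(1,1,1)$ to $\boldsymbol a$ preserves this and excludes all $\pi$ with minus signs. After rescaling, we obtain a pair $(\boldsymbol a^0,\boldsymbol b^0)$ of norm less than one. By Lemma 4.1 and continuity, the first equality in (4.2) holds for $(\boldsymbol\nu,\boldsymbol a,\boldsymbol b)$ near $(\boldsymbol\nu^0,\boldsymbol a^0,\boldsymbol b^0)$.

The vectors $\boldsymbol\alpha=\sigma^{\mathrm T}\boldsymbol a-\boldsymbol a$ and $\boldsymbol\beta=\sigma^{\mathrm T}\boldsymbol b-\boldsymbol b$ are arbitrary vectors whose components sum to zero. With $z=(\nu_2-\nu_3)/(\nu_1-\nu_2)$, we compute

$$p(\sigma\boldsymbol\nu)-p(\boldsymbol\nu)=\langle\boldsymbol\alpha,\boldsymbol\nu\rangle+\langle\boldsymbol\beta,\boldsymbol\nu^*\rangle=(\nu_1-\nu_2)\big(\alpha_1-\beta_1\nu_3-\alpha_3z+\beta_3\nu_1z\big).$$

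The functions $(\nu_3,z,\nu_1z)$ are smooth coordinates on $\nu_1>\nu_2>\nu_3$, since $\nu_2=(\nu_3+z\nu_1)/(1+z)$. Let $\boldsymbol\xi$ be these coordinates, shifted so as to vanish at $\boldsymbol\nu^0$. The last bracket then reads $\langle\boldsymbol\theta,\boldsymbol\xi\rangle-\zeta$, and the linear map $(\boldsymbol a,\boldsymbol b)\mapsto(\boldsymbol\theta,\zeta)\in\mathbb R^4$ is surjective, hence open.

At $(\boldsymbol a^0,\boldsymbol b^0)$ we have $\zeta=0$. Also $\boldsymbol\theta^0\ne\boldsymbol0$, for otherwise $\boldsymbol\alpha=\boldsymbol\beta=\boldsymbol0$ and all six unsigned permutations would tie. Choose a small cube $\Omega$ centered at $\boldsymbol\nu^0$ and a closed cube $\Omega_1\subset\Omega$ on which $\langle\boldsymbol\theta^0,\boldsymbol\xi\rangle<0$. Any sufficiently small neighborhood $\mathcal N$ of $(\boldsymbol a^0,\boldsymbol b^0)$ now has the stated properties. □

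Let $\Omega'$ be the cube concentric with $\Omega$ and of half its size, and fix an open ball $U\subset\boldsymbol\xi(\Omega')$ about the origin.

**Lemma 4.3.** *Let $\mathcal I$ be a list of $m$ functions with $I_j(\mathbf F\sigma)=I_j(\mathbf F)$. Suppose that $\operatorname{dist}_{\mathcal D}(\ell_{\boldsymbol a,\boldsymbol b},\mathcal P(\mathcal I))<\varepsilon\le1$ for all $(\boldsymbol a,\boldsymbol b)\in\mathcal N$. Then there is a subspace $X\subset L^2(U)$ with $\dim X\le m+8$ such that*

$$\operatorname{dist}_{L^2(U)}\big(\mathbf 1_{\{\langle\boldsymbol\theta,\boldsymbol\xi\rangle>\zeta\}},X\big)^2\le C\varepsilon\qquad\forall\,(\boldsymbol a,\boldsymbol b)\in\mathcal N.$$

**Proof.** Write $\ell=\ell_{\boldsymbol a,\boldsymbol b}$ and apply Lemma 2.3 at the center of $\Omega_1$. We obtain a polyconvex $v\in V(\mathcal I)$ with $v\le\ell$ on $\mathcal D$. Let $p'\le v$ be a polyaffine function touching $v$ at that center.

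On diagonal matrices, $p-p'$ is affine in each $\nu_i$. It is non-negative on $\Omega_1$ and at most $3\varepsilon$ at the center. The central value is the mean of the eight corner values, so these lie in $[0,24\varepsilon]$. Since they determine the coefficients of $p-p'$, we get $|p-p'|\le C\varepsilon$ on $\Omega\cup\sigma\Omega$. Objectivity and the assumed symmetry give $v(\sigma\boldsymbol\nu)=v(\boldsymbol\nu)$, and consequently

$$\ell(\boldsymbol\nu)\ge v(\boldsymbol\nu)\ge\max\{p'(\boldsymbol\nu),p'(\sigma\boldsymbol\nu)\}\ge\ell(\boldsymbol\nu)-C\varepsilon\quad\text{on }\Omega. \tag{4.3}$$

Both $v$ and $\ell$ are convex in each $\nu_i$ and uniformly bounded on $\Omega$. They are therefore uniformly Lipschitz on $\Omega'$. For convex $L$-Lipschitz functions $f,g$ on a compact interval, integration by parts gives

$$\int(f'-g')^2\le8L\max|f-g|,$$

because $|f'-g'|\le2L$ and the total variation of $f'-g'$ is at most $4L$. With (4.3) and Fubini's theorem, $\|v-\ell\|_{H^1(\Omega')}^2\le C\varepsilon$. We divide by $\nu_1-\nu_2$, change to the coordinates $\boldsymbol\xi$, and use (4.2) to find

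$$\Big\|\frac{\partial}{\partial\xi_k}\frac{v-p}{\nu_1-\nu_2}-\theta_k\mathbf 1_{\{\langle\boldsymbol\theta,\boldsymbol\xi\rangle>\zeta\}}\Big\|_{L^2(U)}^2\le C\varepsilon.$$

Let $X$ consist of all such derivatives, where $v$ ranges over the members of $V(\mathcal I)$ that are Lipschitz on $\Omega'$ and $(\boldsymbol a,\boldsymbol b)$ ranges over $\mathbb R^6$. Then $\dim X\le m+8$, and the claim follows from $|\theta_k|\ge\kappa$. □

For the family of all half-spaces, the order in the next lemma is known from the theory of Kolmogorov widths, cf. (Siegel and Xu, 2024). We need it for an arbitrarily small set of normals.

**Lemma 4.4.** *Let $\mathcal A$ be a non-empty open subset of the unit sphere, $s_0>0$, and $H_{\boldsymbol\omega,s}=\mathbf 1_{\{\langle\boldsymbol\omega,\boldsymbol\xi\rangle>s\}}$. Then every subspace $X\subset L^2(U)$ of dimension at most $n$, $n\ge1$, satisfies*

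$$\sup_{\boldsymbol\omega\in\mathcal A,\ |s|<s_0}\operatorname{dist}_{L^2(U)}(H_{\boldsymbol\omega,s},X)^2\ge\kappa\,n^{-1/3}.$$

**Proof.** We may work with complex-valued functions. Fix a cube $Z\subset U$ inside the ball $\|\boldsymbol\xi\|<s_0$, and let $\psi\in L^2(Z)$ have mean zero. The function $g_{\boldsymbol\omega}(s)=\int\psi H_{\boldsymbol\omega,s}$ vanishes for $|s|\ge s_0$, and its Fourier transform obeys $|\hat g_{\boldsymbol\omega}(\rho)|=|\hat\psi(\rho\boldsymbol\omega)|/|\rho|$. By Plancherel's theorem and polar coordinates,

$$\int_{\mathcal A}\int_{-s_0}^{s_0}|g_{\boldsymbol\omega}(s)|^2\,\mathrm ds\,\mathrm d\boldsymbol\omega\ge\frac1{2\pi}\int_{\mathbb R^+\mathcal A}\frac{|\hat\psi(\boldsymbol k)|^2}{\|\boldsymbol k\|^4}\,\mathrm d\boldsymbol k. \tag{4.4}$$

Choose $\boldsymbol k_0$ such that $\boldsymbol k_0+[-\pi,\pi]^3$ lies in the open cone $\mathbb R^+\mathcal A$. Divide $Z$ into $N^3$ cubes with side $h$ and centers $\boldsymbol\xi_j$. Let $Y$ be the space of functions equal to $c_j\exp(\mathrm i\langle\boldsymbol k_0,\boldsymbol\xi\rangle/h)$ on the $j$th cube, with $c_j\in\mathbb C$. For $\psi\in Y$,

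$$\hat\psi(\boldsymbol k_0/h+\boldsymbol k)=h^3\prod_{i=1}^3\frac{\sin(hk_i/2)}{hk_i/2}\ \sum_jc_j\,\mathrm e^{-\mathrm i\langle\boldsymbol k,\boldsymbol\xi_j\rangle}.$$

On $[-\pi/h,\pi/h]^3$, each factor of the product is at least $2/\pi$, the exponentials are orthogonal, and $\|\boldsymbol k_0/h+\boldsymbol k\|\le C/h$. Hence the right-hand side of (4.4) is at least $\kappa h^4\|\psi\|^2_{L^2}$.

Take the smallest $N$ with $N^3\ge2(n+1)$. Then $Y$ contains at least $N^3/2$ orthonormal functions $\psi_j$ that are orthogonal to $X$ and to the constants. Bessel's inequality gives

$$\operatorname{dist}(H_{\boldsymbol\omega,s},X)^2\ge\sum_j\Big|\int\psi_jH_{\boldsymbol\omega,s}\Big|^2.$$

Integrating over $\boldsymbol\omega$ and $s$ shows that the supremum is at least $\kappa h^4N^3$. This has the order $1/N$, and $N\le Cn^{1/3}$. □

## 5. The four questions

### 5.1. No finite list is expressive

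We now answer (i) and (ii) together. The invariants are only assumed to be objective, while the energy they miss is isotropic and thus $\mathcal G$-symmetric for every $\mathcal G$. One statement therefore covers all symmetry classes.

**Theorem 5.1.** *Let $\mathcal D$ be a compressible or incompressible deformation range, and let $\mathcal K\subseteq\mathcal D$ and $[t_0,t_1]$ be as in Sect. 3. There is a constant $\kappa>0$ such that, for every $m$ and every list $\mathcal I$ of $m$ functions, some $c\in[t_0,t_1]$ satisfies*

$$\operatorname{dist}_{\mathcal K}\big(W_c,\mathcal R(\mathcal I)\big)\ge\frac\kappa m. \tag{5.1}$$

*In particular, there is no expressive finite list for any symmetry group.*

**Proof.** With the constants of Lemma 3.4, set

$$N=\Big\lfloor\frac{4L(m+2)}{\kappa_1}\Big\rfloor+1,\qquad h=\frac{|\Gamma|}{N+1},\qquad\varepsilon=\min\Big\{1,\frac{\kappa_1h}{2C_1}\Big\}.$$

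Then $\varepsilon\ge\kappa/m$ for a suitable $\kappa>0$. Let $g_0<\dots<g_{N+1}$ divide $\Gamma$ into intervals of length $h$, and define $c_k$ by $\gamma(c_k,r_-)=g_k$.

Suppose that $\operatorname{dist}_{\mathcal K}(W_{c_k},\mathcal R(\mathcal I))<\varepsilon$ for all $k=1,\dots,N$. Lemma 2.3 at $\boldsymbol\Lambda_*$ provides $v_k\in V(\mathcal I)$ to which Lemma 3.4 applies with $c=c_k$. Consider the $N\times N$ matrix

$$M_{kj}=f_{v_k}(g_{j-1})-2f_{v_k}(g_j)+f_{v_k}(g_{j+1}).$$

Its rows are the images of the $v_k$ under a single linear map, so its rank is at most $m+2$. Its entries are non-negative by convexity. Each row sum telescopes and is at most $2Lh$, so every eigenvalue has modulus at most $2Lh$.

At most $m+2$ eigenvalues, counted with multiplicity, are non-zero. Together with (3.7), this gives

$$\frac{N\kappa_1h}2\le\operatorname{tr}M\le2Lh\,(m+2),$$

which contradicts the choice of $N$. The last assertion follows from Remark 2.2. □

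The energies $W_c$ are not smooth, but the gap persists for ordinary material laws. A similar smoothing step appears in (Schneider, 2026, Prop. 2.3).

**Corollary 5.1.1.** *With $\kappa$ replaced by $\kappa/2$, the bound (5.1) holds for a smooth, coercive, isotropic energy $W$ of the form (1.1) with strictly convex $P$. This energy satisfies $W\to\infty$ as $J\to0^+$, is stress-free at $\mathbf F=\mathbb 1$, and has positive shear and bulk moduli there.*

**Proof.** Take $c$ from Theorem 5.1. For $\delta,\beta>0$, let

$$W=\delta\log\int_{\mathrm{SO}(3)}\mathrm e^{\langle-\mathbf R,\,c\mathbf F+\operatorname{Cof}\mathbf F\rangle/\delta}\,\mathrm d\mathbf R+\delta\big(\|\mathbf F\|^2+\|\operatorname{Cof}\mathbf F\|^2\big)+\beta\big(J^2+J^{-2}\big)-qJ.$$

The first term is smooth, isotropic, convex in the minors, and non-negative by Jensen's inequality. It converges to $W_c$ uniformly on $\mathcal K$ as $\delta\to0$. The last two terms are constant on $\mathcal K$, and $\mathcal R(\mathcal I)$ is invariant under the addition of constants. The bound therefore holds for small $\delta$ and all $\beta,q$.

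By isotropy, the stress at $\mathbb 1$ is a pressure, which we cancel by the choice of $q$. The shear modulus is at least $4\delta$, and the bulk modulus is positive for large $\beta$. The remaining properties can be read off the formula. □

**Remark 5.2.** *Any two points of $\mathcal K$ are joined within $\mathcal K$ by an isochoric path of bounded length. For continuously differentiable models, integration along such paths turns Corollary 5.1.1 into a lower bound of order $1/m$ for the error in the first Piola-Kirchhoff stress. There is no conflict with the positive results mentioned in Sect. 1. In (Geuken et al., 2025), polyconvexity is ensured by a symmetry of the outer function and not by its monotonicity. In (Procrustes atoms, 2026), the invariants depend on the target.*

### 5.2. The optimal error

Question (iii) requires a normalization of the targets. Let $\mathcal W_{\mathcal G}$ consist of the energies (1.1) for which $P:\mathbb R^{19}\to\mathbb R$ is convex and 1-Lipschitz, and

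$$P(\mathbf R\mathbf A\mathbf Q,\mathbf R\mathbf B\mathbf Q,d)=P(\mathbf A,\mathbf B,d)\qquad\forall\,\mathbf R\in\mathrm{SO}(3),\ \mathbf Q\in\mathcal G.$$

For a fixed deformation range, we define

$$e_m(\mathcal G)=\inf_{\mathcal I}\ \sup_{W\in\mathcal W_{\mathcal G}}\operatorname{dist}_{\mathcal D}\big(W,\mathcal P(\mathcal I)\big), \tag{5.2}$$

where the infimum runs over all lists of $m$ $\mathcal G$-symmetric functions. Since $W_c/\sqrt{3(1+c^2)}\in\mathcal W_{\mathcal G}$, Theorem 5.1 gives $e_m(\mathcal G)\ge\kappa/m$ in every case.

For the upper bound, we use a theorem of (Shvedov, 1982). It states that a convex 1-Lipschitz function on a compact convex body can be approximated within $C/(n+1)$ by a polynomial of total degree at most $n$ that is convex on that body. The constant depends only on the body.

**Proposition 5.3.** *We have $e_m(\mathcal G)\le Cm^{-1/d}$, where $d=3$ for $\mathcal G=\mathrm{SO}(3)$, $d=5$ if $\mathcal G$ contains all rotations about some axis, and $d=6$ in general.*

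**Proof.** Apply Shvedov's theorem to $P$ on a closed ball in $\mathbb R^{19}$ that is centered at the origin and contains the minors of all $\mathbf F\in\mathcal D$ in its interior. The group $\mathrm{SO}(3)\times\mathcal G$ acts on this ball by linear isometries. Averaging the polynomial over the group preserves its degree, its convexity, and the error bound.

Inserting the minors gives an objective, $\mathcal G$-symmetric polynomial in $\mathbf F$ of degree at most $3n$. It is polyconvex on $\mathcal D$ and lies within $C/(n+1)$ of $W$.

By the polar decomposition, such a polynomial is determined by its restriction to symmetric matrices. If $\mathcal G$ contains all rotations about $\boldsymbol e_3$, symmetric matrices with vanishing $12$-entry suffice. If $\mathcal G=\mathrm{SO}(3)$, diagonal matrices suffice. These polynomials thus form a space of dimension at most $(3n+1)^d$. Take the largest $n\ge0$ with $(3n+1)^d\le m$, and let $\mathcal I$ span this space. □

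**Theorem 5.4.** *Let $\mathcal D$ be compressible. If $\mathcal G$ contains a rotation of order three, then $e_m(\mathcal G)\ge\kappa m^{-1/3}$. In particular,*

$$\kappa\,m^{-1/3}\le e_m\big(\mathrm{SO}(3)\big)\le C\,m^{-1/3}\qquad\forall\,m\ge1. \tag{5.3}$$

**Proof.** A rotation of the reference frame affects neither $\mathcal D$ nor isotropic targets, so we may assume that $\sigma\in\mathcal G$. For $(\boldsymbol a,\boldsymbol b)\in\mathcal N$, the representation (4.1) shows that $\ell_{\boldsymbol a,\boldsymbol b}\in\mathcal W_{\mathcal G}$.

Suppose that the supremum in (5.2) is smaller than $\varepsilon\le1$ for some list. By Lemma 4.2, the pairs $(\boldsymbol\omega,s)=(\boldsymbol\theta,\zeta)/\|\boldsymbol\theta\|$ cover a fixed set $\mathcal A\times(-s_0,s_0)$ as in Lemma 4.4. Lemmas 4.3 and 4.4 then give

$$C\varepsilon\ge\kappa\,(m+8)^{-1/3}.$$

This proves the lower bound. The upper bound is Proposition 5.3. □

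Thus, no choice of isotropic invariants improves on polynomials by more than a constant factor. The bounds are collected in Table 1.

**Table 1.** Order of the best worst-case error (5.2) with $m$ invariants.

| Material | Lower bound | Upper bound |
|---|---|---|
| compressible, isotropic | $m^{-1/3}$ | $m^{-1/3}$ |
| compressible, transversely isotropic | $m^{-1/3}$ | $m^{-1/5}$ |
| compressible, trigonal, hexagonal, or cubic | $m^{-1/3}$ | $m^{-1/6}$ |
| any symmetry, compressible or incompressible | $m^{-1}$ | $m^{-1/d}$ |

### 5.3. Polyconvex integrity bases

One might suspect that Theorem 5.1 reflects a shortage of polyconvex invariants. The answer to (iv) shows that it does not.

**Proposition 5.5.** *For every closed subgroup $\mathcal G\subseteq\mathrm{SO}(3)$, the algebra of $\mathcal G$-invariant polynomials in $\mathbf C=\mathbf F^{\mathrm T}\mathbf F$ has finitely many generators that are convex in $\mathbf F$, and hence polyconvex.*

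**Proof.** By the Hilbert-Weyl theorem for compact groups, the algebra has finitely many homogeneous generators $q_j$ of degrees $n_j\ge1$, cf. (Weyl, 1946). For any real $\beta$, the polynomials

$$I_0=\operatorname{tr}\mathbf C=\|\mathbf F\|^2\qquad\text{and}\qquad I_j=q_j(\mathbf C)+\beta\,\|\mathbf F\|^{2n_j}$$

generate the same algebra. On the sphere $\|\mathbf F\|=1$, the Hessian of $q_j(\mathbf F^{\mathrm T}\mathbf F)$ is bounded, while that of $\|\mathbf F\|^{2n_j}$ is at least $2n_j$ times the identity. Both Hessians are homogeneous of degree $2n_j-2$. Hence all $I_j$ are convex for large $\beta$. □

## 6. Conclusion

We have shown that three-dimensional polyconvexity cannot be reduced to convexity and monotonicity in finitely many fixed invariants. This is true for every material symmetry, with or without incompressibility, and on every strain range. The planar isotropic criterion therefore has no three-dimensional counterpart, although polyconvex integrity bases always exist. A universal polyconvex model must either let its invariants vary or constrain its outer function by other means.

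For compressible isotropic materials, the price of fixing the invariants is known exactly: in the setting of Definition 2.1, a worst-case accuracy $\varepsilon$ requires a number of invariants of order $\varepsilon^{-3}$, and this many suffice. The exact exponents for anisotropic and for incompressible materials remain open.

## Appendix A. Notation

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Euclidean or Frobenius inner product and norm, and $\operatorname{Cof}\mathbf F=(\det\mathbf F)\mathbf F^{-\mathrm T}$. The symbol $\oplus$ denotes a block-diagonal matrix, $\mathbf 1_A$ the indicator function of a set $A$, and $x^+=\max\{x,0\}$. The Fourier transform is $\hat\psi(\boldsymbol k)=\int\psi(\boldsymbol\xi)\,\mathrm e^{-\mathrm i\langle\boldsymbol k,\boldsymbol\xi\rangle}\,\mathrm d\boldsymbol\xi$. The letters $C$ and $\kappa$ denote positive constants that may change from line to line. They depend on $\mathcal D$ and on the auxiliary sets fixed in Sects. 3 and 4, but never on $m$, $\varepsilon$, or the list $\mathcal I$.
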